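\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
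\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lang--Trotter upper bounds for CM elliptic curves]{Lang--Trotter Upper Bounds for CM Elliptic Curves:\\ Beyond the Linear Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with CM by $\Q(\sqrt{-D})$, and let $\pi_{E,r}(x)$ count the good primes $p\le x$ with Frobenius trace $r\neq0$. The Lang--Trotter conjecture predicts that $\pi_{E,r}(x)\sim c_{E,r}\sqrt x/\log x$. For fixed $r$, Wan and Xi proved an upper bound with $3.507\ldots\times h_{D,r}$ in place of $c_{E,r}$, where $h_{D,r}\ge c_{E,r}+c_{E,-r}$. We prove two unconditional estimates:
\begin{itemize}
\item an upper bound with the constant $3.19985\,c_{E,r}$, uniformly for $0<|r|\le x^{1/4}$;
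\item an upper bound with the constant $(\frac{8}{3-2\theta}+\eps)c_{E,r}$, uniformly for $0<|r|\le x^{\theta}$, where $\frac14\le\theta<\frac12$.
\end{itemize}
The first constant is below $16/5$, which is what the linear sieve gives at the best known level of distribution for a quadratic polynomial. The same bound follows for primes of the form $n^2+1$.
\end{abstract}

\maketitle

\section*{Notation}
\begin{itemize}
\item $p$ denotes a rational prime, $\varphi$ is Euler's function, $\mu$ is the M\"obius function, and $t_+=\max(t,0)$.
\item $K=\Q(\sqrt{-D})$, with $D$ squarefree, is the CM field. It has discriminant $-d$, Kronecker character $\chi$, ring of integers $R_D$, and $w$ roots of unity.
\item $M^{o(1)}$ stands for a quantity that is $O_\sigma(M^\sigma)$ for every $\sigma>0$.
\item Implied constants may depend on $E$ and on the small parameter $\eps$, but never on $r$. The constant in a term such as $O(\eps)$ is independent of $\eps$ once $x$ is large.
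\end{itemize}

\section{Backgrounds: the conjecture, earlier bounds and new theorems}

For a CM curve, fixing the Frobenius trace confines a prime to the values of a quadratic polynomial. We first recall what is expected of such primes and what sieve methods have given so far, and then state our results.

\subsection{The Lang--Trotter conjecture in the CM case}
Let $E/\Q$ have conductor $N_E$ and CM by an order of $K$. Put $a_p(E)=p+1-|E(\F_p)|$ and
\[
\pi_{E,r}(x)=|\{p\le x: p\nmid N_E,\ a_p(E)=r\}|\qquad(r\ne0).
\]
Let $\cG(L)\subseteq \mathrm{GL}_2(\Z/L\Z)$ be the Galois group of $K(E[L])/K$, and let $\cG(L)_r$ be the set of its elements of trace $r$. Following Lang and Trotter \cite{LT76} and Jones \cite{Jo09}, consider
\begin{equation}\label{eq:LTconstant}
c_{E,r}(L)=\frac{L}{2\pi}\frac{|\cG(L)_r|}{|\cG(L)|}\prod_{p\mid r,\ p\nmid L}\Big(1-\frac{\chi(p)}p\Big)^{-1}\prod_{p\nmid rL}\Big(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Big).
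\end{equation}
This takes the same value at all multiples $L$ of a suitable integer depending only on $E$; see Proposition \ref{prop:constant}. That value is the Lang--Trotter constant $c_{E,r}$.

\begin{conjecture}[Lang--Trotter]\label{conj:LT}
For fixed $r\ne0$, one has $\pi_{E,r}(x)=(c_{E,r}+o(1))\sqrt x/\log x$.
\end{conjecture}

For $E:y^2=x^3-x$, the good primes with $a_p(E)=\pm2$ are the odd primes of the form $n^2+1$. So the conjecture contains Landau's problem on such primes.

\subsection{Earlier upper bounds}
Wan and Xi \cite{WX} obtained the first upper bound of the conjectured order. For fixed $r\neq0$ and large $x$, they proved
\begin{equation}\label{eq:WX}
\pi_{E,r}(x)+\pi_{E,-r}(x)\le\Big(\frac{712}{203}+\eps\Big)h_{D,r}\frac{\sqrt x}{\log x}+O(1).
\end{equation}
Here $h_{D,r}$ is the constant that the Hardy--Littlewood conjecture \cite{HL23} attaches to the primes of the form $(dt^2+r^2)/4$. It depends only on the CM field and $r$, and it satisfies
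\begin{equation}\label{eq:ch}
c_{E,r}+c_{E,-r}\le h_{D,r}.
\end{equation}

The numerical factor comes from the linear sieve. If the first $X$ values of a quadratic polynomial have level of distribution $X^\vartheta$ with well-factorable weights, that sieve gives the factor $4/\vartheta$. The value $\vartheta=1$ is elementary, and Iwaniec \cite{Iw78} reached $16/15$. The bound \eqref{eq:WX} uses the value $1+25/178$ of de la Bret\`eche and Drappeau \cite{BD20}.

Stronger bilinear estimates have come from work on the greatest prime factor of $n^2+1$, by Merikoski \cite{Me23}, Pascadi \cite{Pa24}, and Grimmelt and Merikoski \cite{GM25}. For $an^2+h$ with $h$ squarefree and coprime to $a$, the estimate in \cite[Theorem 1.5]{GM25} allows any $\vartheta<5/4$. Inserted in the linear sieve, it gives the factor $16/5+\eps$ for these polynomials. We know of no better factor, and we take it as the benchmark.

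\subsection{Our main results}

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve with CM. For all $x\ge x_0(E)$ and all integers $r$ with $0<|r|\le x^{1/4}$, we have
\[
\pi_{E,r}(x)\le 3.19985\cdot c_{E,r}\cdot\frac{\sqrt x}{\log x}+O_E(1).
\]
\end{theorem}

This improves \eqref{eq:WX} in three ways. The numerical factor is smaller, the conjectured constant $c_{E,r}$ replaces $h_{D,r}$, and $r$ may grow with $x$. By \eqref{eq:ch}, the curve $y^2=x^3-x$ gives the following.

\begin{corollary}
For all large $x$, the number of primes $p\le x$ of the form $n^2+1$ is at most
\[
3.19985\prod_{p>2}\Big(1-\frac{(\frac{-1}{p})}{p-1}\Big)\cdot\frac{\sqrt x}{\log x}+O(1).
\]
\end{corollary}

For larger traces we still improve on the elementary factor $4$, almost up to Hasse's bound.

\begin{theorem}\label{thm:large}
Let $E/\Q$ be an elliptic curve with CM, and fix $\frac14\le\theta<\frac12$ and $\eps>0$. For all large $x$ and all integers $r$ with $0<|r|\le x^\theta$, we have
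\[
\pi_{E,r}(x)\le\Big(\frac8{3-2\theta}+\eps\Big)\cdot c_{E,r}\cdot\frac{\sqrt x}{\log x}+O_E(1).
\]
\end{theorem}

The proofs have three parts.
\begin{itemize}
\item Section \ref{sec:CM} splits $\pi_{E,r}(x)$ into quadratic progressions whose Hardy--Littlewood constants add up to $c_{E,r}$.
\item Sections \ref{sec:square} and \ref{sec:level} prove a bilinear estimate for these progressions. Their discriminants are divisible by $r^2$, so \cite[Theorem 1.5]{GM25} does not cover them. The ranges are those of Grimmelt and Merikoski, and so is the strategy of summing two automorphic kernels over the level by the divisor bound. That strategy builds on \cite{DFI95,Me23}. Our proof uses positivity to reduce the spectral input to Selberg's $3/16$ theorem, in the spirit of Sarnak and Xue \cite{SX91}.
\item Section \ref{sec:sieve} goes below $16/5$. It uses sieve weights that are negative on some composite integers, and compensates by using the size of the integers being sifted.
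\end{itemize}
Weights of degree two in the prime factors occur in the work of Chen \cite{Ch78}, Wu \cite{Wu04} and Brady \cite{Br17}. Chen and Wu beat the linear sieve for the Goldbach and twin prime problems by switching to a second sequence, which we do not have here. The freedom to impose a sieve inequality only on those factorizations that can occur is central to the work of Ford and Maynard \cite{FM24}.

The gain over $16/5$ is numerically small, and we remain far from Conjecture \ref{conj:LT}. Section \ref{sec:perspectives} explains where the argument stops.

\section{From Frobenius traces to quadratic progressions}\label{sec:CM}

In this section we describe the primes counted by $\pi_{E,r}(x)$ through congruence conditions, and we evaluate \eqref{eq:LTconstant} in the same terms.

\subsection{Complex multiplication}
The field $K$ has class number one, and $E$ is $\Q$-isogenous to a curve with CM by $R_D$. Deuring's theorem therefore takes the following form; see \cite[Chapter II, \S\S9--10, and Exercises 2.12 and 2.30]{Si94}.

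\begin{lemma}\label{lm:Deuring}
There exist a multiple $m_0$ of $2dN_E$ and a homomorphism $\kappa:(R_D/m_0R_D)^\times\to R_D^\times$ with the following properties. We have $\kappa(u)=u^{-1}$ for $u\in R_D^\times$, and $\kappa(\bar\alpha)=\overline{\kappa(\alpha)}$. For $p\nmid m_0$, we have $a_p(E)=0$ if $p$ is inert, and $a_p(E)=\Tr(\kappa(\alpha)\alpha)$ if $p=\alpha\bar\alpha$.
\end{lemma}

Each ideal coprime to $m_0$ thus has exactly one generator $\alpha$ with $\kappa(\alpha)=1$. We call this generator normalized.

Let $L$ be a multiple of $2m_0$. Let $T_r$ be the set of classes $t\pmod L$ for which $(r+t\sqrt{-d})/2$ lies in $R_D$, is coprime to $L$, and is normalized. These conditions depend only on $r$ and $t$ modulo $L$, because $L/2$ is a multiple of $m_0$ with the same prime factors as $L$.

A split prime $p\nmid L$ is the norm of exactly two normalized elements. They are conjugate, and their trace is $a_p(E)$. Hence
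\begin{equation}\label{eq:decomposition}
\pi_{E,r}(x)=\sum_{t_0\in T_r}\big|\{t>0:\ t\equiv t_0\ (\mathrm{mod}\ L),\ \tfrac14(dt^2+r^2)\text{ is a prime}\le x\}\big|+O_L(1).
\end{equation}

\subsection{Evaluation of the Lang--Trotter constant}

\begin{proposition}\label{prop:constant}
For every multiple $L$ of $2m_0$ we have
\begin{equation}\label{eq:constant}
c_{E,r}(L)=|T_r|\cdot\fc,\qquad \fc:=\frac{2}{\varphi(L)\sqrt d}\prod_{p\nmid rL}\Big(1-\frac{\chi(p)}{p-1}\Big).
\end{equation}
The product $|T_r|\cdot\fc$ does not depend on $L$.
\end{proposition}

\begin{proof}
Taking normalized generators maps the ray class group modulo $L$ homomorphically onto the kernel of $\kappa$ in $(R_D/LR_D)^\times$. This kernel has order $w^{-1}L\varphi(L)\prod_{p\mid L}(1-\chi(p)/p)$. Exactly $2|T_r|$ of its elements have trace $r$ modulo $L$, since the map $(s+t\sqrt{-d})/2\mapsto(s,t)$ from $R_D/LR_D$ to $(\Z/L\Z)^2$ is two-to-one onto its image.

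Now compute the density of the primes of $K$ with Frobenius trace $r$ modulo $L$ by Chebotarev's theorem, once in $K(E[L])$ and once in the ray class field. This gives
\[
\frac{|\cG(L)_r|}{|\cG(L)|}=\frac{2w|T_r|}{L\varphi(L)}\prod_{p\mid L}\Big(1-\frac{\chi(p)}p\Big)^{-1}.
\]
Then \eqref{eq:constant} follows from the identity
\[
1-\frac{\chi(p)}{(p-1)(p-\chi(p))}=\Big(1-\frac{\chi(p)}p\Big)^{-1}\Big(1-\frac{\chi(p)}{p-1}\Big)
\]
and the class number formula $\prod_p(1-\chi(p)/p)^{-1}=2\pi/(w\sqrt d)$.

Finally, replace $L$ by $pL$. The ratio $|T_r|/\varphi(L)$ is unchanged if $p\mid rL$, and is multiplied by $1-\chi(p)/(p-1)$ otherwise. In both cases $|T_r|\cdot\fc$ is unchanged.
\end{proof}

Each polynomial $(d(t_0+L\ell)^2+r^2)/4$ in \eqref{eq:decomposition} has leading coefficient $dL^2/4$. It has no root modulo $p\mid L$, one root modulo any other $p\mid r$, and $1+\chi(p)$ roots modulo the remaining primes. So its Hardy--Littlewood constant is $\fc$. Dropping the word ``normalized'' from the definition of $T_r$ therefore turns $|T_r|\cdot\fc$ into $h_{D,r}$. The enlarged set contains $T_r$ and $-T_{-r}$, which are disjoint because $\kappa(-1)=-1$. This proves \eqref{eq:ch}.

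\begin{remark}
In particular, the Hardy--Littlewood prediction for $\pi_{E,r}(x)$ has the constant $c_{E,r}$. This is the content of the comparison conjecture in \cite{WX}, although we do not re-derive the closed formulas given there. Ray \cite{Ra23} checked that conjecture for twenty curves, and a computation of the present kind appears in \cite[\S9.2]{ZZW26}.

The level $L$ must be chosen with some care. For $y^2=x^3-2x$ one has $a_p(E)=\Tr(i^{b/2}\alpha)$ when $p=\alpha\bar\alpha$ and $\alpha=a+bi\equiv1\pmod{2+2i}$. Thus $a_p(E)$ is never $4$ modulo $16$, and $c_{E,4}=0$. But $a_5(E)=-4$ shows that $c_{E,4}(8)>0$, even though $\kappa$ is already defined modulo $8$.
\end{remark}

From now on we take $L=2m_0$. Note that $4d\mid L$.

\section{A mean square over binary quadratic forms}\label{sec:square}

This section contains the analytic input. Let $\Delta<0$ be a discriminant and put $H=|\Delta|^{1/2}$. Let $\cQ$ be the set of all positive definite integral forms $Q(u,v)=Au^2+Buv+Cv^2$ of discriminant $\Delta$, primitive or not. Throughout the section, $n,n_1,n_2$ are squarefree and coprime to $2\Delta$. For an integer $J\ge1$, put
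\[
\delta_{n,J}(Q)=|\{0\le j<J: n\mid Q(j,1)\}|-\frac Jn\,|\{0\le j<n: n\mid Q(j,1)\}|.
\]

\begin{proposition}\label{prop:square}
Suppose that $1\le J\le V\le N$ and
\[
Z_0:=\frac{MV^2}{N^2(N^2+H)}\ge1.
\]
Then for all real $\beta_n$ with $|\beta_n|\le1$, uniformly in $\Delta$,
\begin{equation}\label{eq:square}
\sum_{\substack{Q\in\cQ\\A+C\le M}}\Big(\sum_{n\le N}\beta_n\delta_{n,J}(Q)\Big)^2\ll M^{1+o(1)}V^2\big(V^{-1}+Z_0^{-1/4}\big).
\end{equation}
\end{proposition}

The hypotheses imply $N^2+H\le M$. So every divisor function met below is $M^{o(1)}$.

\subsection{Initial transformations}
Let $\Gamma=\mathrm{PSL}_2(\Z)$ act on $\cQ$ by $\gamma Q=Q\circ\gamma^{-1}$. The point $z_Q=(-B+iH)/2A$ of the upper half-plane $\HH$ satisfies $z_{\gamma Q}=\gamma z_Q$. Hyperbolic distances are given by
\begin{equation}\label{eq:distances}
\cosh\dist(z_Q,i)=\frac{A+C}H,\qquad \cosh\dist(z_Q,z_{Q'})=\frac{2AC'+2A'C-BB'}{H^2}.
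\end{equation}
A reduced form has $|B|\le A\le H$ and $A\mid B^2-\Delta$. Choosing $B$ first, we see that there are $\ll A_0H^{o(1)}$ reduced forms with $A\le A_0$. Dyadic summation gives
\begin{equation}\label{eq:classes}
|\Gamma\backslash\cQ|\ll\sum_{Q\text{ reduced}}(\Im z_Q)^{1/2}\ll H^{1+o(1)}.
\end{equation}

Write $\PP_n=\prod_{p\mid n}\PP^1(\F_p)$, and let $\cZ_n(Q)\subseteq\PP_n$ be the set of zeros of $Q$. There are at most two zeros modulo each $p\mid n$, so $|\cZ_n(Q)|\le M^{o(1)}$. Also $\cZ_n(\gamma Q)=\gamma\cZ_n(Q)$. We have
\[
\delta_{n,J}(Q)=\sum_{\xi\in\cZ_n(Q)}b_n(\xi),\qquad b_n:=\sum_{0\le j<J}\mathbf 1_{(j:1)}-\frac Jn\sum_{0\le j<n}\mathbf 1_{(j:1)}.
\]

Put
\[
Z_1=\frac{N^2+H}H,\qquad Z_2=\frac{N^2}{V^2},\qquad\text{so that}\qquad Z_0Z_1Z_2=\frac MH.
\]
For $\nu=0,1,2$, let $R_\nu=\log Z_\nu+3$, and let $k_\nu(z,z')$ be the indicator function of $\dist(z,z')\le R_\nu$. A ball of radius $R_\nu$ has area $\asymp Z_\nu$. All integrals over $\HH$ are taken with respect to hyperbolic area. Define
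\[
k(z)=\int_\HH\int_\HH k_2(i,z')k_0(z',z'')k_1(z'',z)\,\ud z'\,\ud z''.
\]
If $A+C\le M$, then $\dist(z_Q,i)\le\log(2Z_0Z_1Z_2)$ by \eqref{eq:distances}. Cut the geodesic from $i$ to $z_Q$ into three pieces of lengths at most $R_2-2$, $R_0-2$ and $R_1-2$. Letting $z'$ and $z''$ range over the unit balls around the two cut points shows that $k(z_Q)\gg1$. By positivity, the left side of \eqref{eq:square} is
\begin{equation}\label{eq:majorant}
\ll\sum_{n_1,n_2\le N}|I(n_1,n_2)|,\qquad I(n_1,n_2):=\sum_{Q\in\cQ}k(z_Q)\delta_{n_1,J}(Q)\delta_{n_2,J}(Q).
\end{equation}

Fix $n_1,n_2$. Put $\Omega=\PP_{n_1}\times\PP_{n_2}$, $b=b_{n_1}\otimes b_{n_2}$ and $\cZ(Q)=\cZ_{n_1}(Q)\times\cZ_{n_2}(Q)$. Consider the Hilbert space of functions on $\HH\times\Omega$ with $\Phi(\gamma z,\gamma\omega)=\Phi(z,\omega)$ for $\gamma\in\Gamma$, normed by
\[
\|\Phi\|^2=\int_{\Gamma\backslash\HH}\sum_{\omega\in\Omega}|\Phi(z,\omega)|^2\,\ud z.
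\]
It is the direct sum of the spaces $L^2(\Gamma_\omega\backslash\HH)$, with one $\omega$ from each $\Gamma$-orbit. Each stabilizer $\Gamma_\omega$ is a congruence subgroup. The functions
\[
\Phi_1(z,\omega)=\sum_{Q\in\cQ}k_1(z,z_Q)\mathbf 1_{\cZ(Q)}(\omega),\qquad \Phi_2(z,\omega)=\sum_{\gamma\in\Gamma}k_2(i,\gamma z)b(\gamma\omega)
\]
are bounded and compactly supported modulo $\Gamma$, so they lie in this space. Let $T$ be the integral operator with kernel $k_0$ in the variable $z$. Unfolding $\Phi_2$ gives
\[
I(n_1,n_2)=\langle T\Phi_1,\Phi_2\rangle.
\]

Let $\Pi$ be the orthogonal projection onto the functions that do not depend on $z$. By Selberg's theorem \cite{Se65}, the spectrum of the Laplacian on the kernel of $\Pi$ lies in $[3/16,\infty)$. It thus consists of points $s(1-s)$ with $\frac12\le\Re s\le\frac34$. At such a point, $T$ acts by the Selberg transform (see \cite[Chapters 1 and 7]{Iw02})
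\[
\int_\HH k_0(i,z)(\Im z)^s\,\ud z\ll\int_{\ue^{-R_0}}^{\ue^{R_0}}(t\ue^{R_0})^{1/2}\,t^{\Re s-2}\,\ud t\ll Z_0^{3/4}.
\]
Therefore
\begin{equation}\label{eq:gap}
I(n_1,n_2)=\langle T\Pi\Phi_1,\Phi_2\rangle+O\big(Z_0^{3/4}\|\Phi_1\|\|\Phi_2\|\big).
\end{equation}

\subsection{The main term}
Let $\mathbb E$ denote the average over $\sigma\in\prod_{p\mid n_1n_2}\mathrm{SL}_2(\F_p)$. This group is a quotient of $\mathrm{SL}_2(\Z)$, so it has the same orbits on $\Omega$ as $\Gamma$. Let $v_\nu$ be the area of a ball of radius $R_\nu$. Unfolding gives
\[
\langle T\Pi\Phi_1,\Phi_2\rangle=\frac{3v_0v_1v_2}{\pi}\sum_{Q\in\Gamma\backslash\cQ}\frac1{|\Gamma_Q|}\sum_{(\xi_1,\xi_2)\in\cZ(Q)}\mathbb E\,b_{n_1}(\sigma\xi_1)b_{n_2}(\sigma\xi_2).
\]
Write $e=(n_1,n_2)$ and $n_\nu=en_\nu'$. Averaging $b_{n_\nu}$ over the factor $\PP_{n_\nu'}$ gives exactly $b_e/|\PP_{n_\nu'}|$. Moreover, $|b_e|\le1$ and $\sum_\xi|b_e(\xi)|\le2J$. By Cauchy's inequality,
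\[
|\mathbb E\,b_{n_1}(\sigma\xi_1)b_{n_2}(\sigma\xi_2)|\le\frac1{n_1'n_2'}\cdot\frac1{|\PP_e|}\sum_{\xi\in\PP_e}b_e(\xi)^2\le\frac{2V}{en_1'n_2'}.
\]
Since $v_0v_1v_2\ll M/H$, we conclude from \eqref{eq:classes} that
\begin{equation}\label{eq:mainterm}
\sum_{n_1,n_2\le N}|\langle T\Pi\Phi_1,\Phi_2\rangle|\ll M^{1+o(1)}V.
\end{equation}

\subsection{The first norm}
We have
\[
\sum_{n_1,n_2\le N}\|\Phi_1\|^2=\int_{\Gamma\backslash\HH}\sum_{Q,Q'}k_1(z,z_Q)k_1(z,z_{Q'})\Big(\sum_{n\le N}|\cZ_n(Q)\cap\cZ_n(Q')|\Big)^2\ud z.
\]
If $Q$ and $Q'$ have a common zero in $\PP_n$, then $n$ divides their resultant. By \eqref{eq:distances}, the resultant equals
\[
\tfrac14\big((2AC'+2A'C-BB')^2-\Delta^2\big)=\tfrac14H^4\sinh^2\dist(z_Q,z_{Q'}).
\]
When $Q\ne Q'$ and $\dist(z_Q,z_{Q'})\le2R_1$, this is a positive integer of size $O(M^4)$. So the sum over $n$ is $M^{o(1)}$ for $Q\ne Q'$, and it is at most $NM^{o(1)}$ for $Q=Q'$. Writing $\cN(z)=\sum_Qk_1(z,z_Q)$, we obtain
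\[
\sum_{n_1,n_2\le N}\|\Phi_1\|^2\ll M^{o(1)}\int_{\Gamma\backslash\HH}\big(N^2\cN(z)+\cN(z)^2\big)\,\ud z.
\]
Unfolding and \eqref{eq:classes} give $\int\cN\ll Z_1H^{1+o(1)}$.

For the second moment, let $\cN_0(z)$ count the $Q$ with $\dist(z,z_Q)\le1$. The class of one reduced form $Q$ contributes to $\cN_0$ a function whose squared $L^2$-norm is
\[
\ll|\{\gamma\in\Gamma:\dist(\gamma z_Q,z_Q)\le2\}|\ll\Im z_Q.
\]
Hence $\|\cN_0\|_2\ll H^{1+o(1)}$ by \eqref{eq:classes}. Now $\cN(z)$ is at most a constant times the integral of $\cN_0$ over the ball of radius $R_1+1$ around $z$. Integration over such balls is an operator of norm $O(Z_1)$, so $\|\cN\|_2\ll Z_1H^{1+o(1)}$. As $N^2\le Z_1H$, we arrive at
\begin{equation}\label{eq:norm1}
\sum_{n_1,n_2\le N}\|\Phi_1\|^2\ll M^{o(1)}(Z_1H)^2.
\end{equation}

\subsection{The second norm}
Let $\|\gamma\|^2=2\cosh\dist(\gamma i,i)$ be the sum of the squares of the entries of $\gamma$. There are $O(t^2)$ elements with $\|\gamma\|\le t$. If $z_0$ is the midpoint of $z_1$ and $z_2$, then
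\[
\cosh\dist(z,z_1)+\cosh\dist(z,z_2)=2\cosh(\tfrac12\dist(z_1,z_2))\cosh\dist(z,z_0).
\]
It follows that the balls of radius $R_2$ around $i$ and $\gamma^{-1}i$ meet in a set of area $O(Z_2/\|\gamma\|)$. They are disjoint unless $\|\gamma\|\ll Z_2$. Unfolding now gives
\[
\sum_{n_1,n_2\le N}\|\Phi_2\|^2\ll Z_2\sum_{\|\gamma\|\ll Z_2}\frac1{\|\gamma\|}\Big(\sum_{n\le N}\sum_{\xi\in\PP_n}|b_n(\xi)b_n(\gamma\xi)|\Big)^2.
\]
By the definition of $b_n$, the sum over $\xi$ is at most
\[
\big|\{0\le j,j'<J:\ n\mid\gamma_{11}j+\gamma_{12}-j'(\gamma_{21}j+\gamma_{22})\}\big|+M^{o(1)}V^2/n.
\]
Let $e(\gamma)\le V$ be the number of pairs $(j,j')$ for which $\gamma_{11}j+\gamma_{12}=j'(\gamma_{21}j+\gamma_{22})$. By the divisor bound, the sum over $n$ and $\xi$ is $\ll M^{o(1)}(V^2+Ne(\gamma))$.

A pair $(j,j')$ is counted by $e(\gamma)$ exactly when
\[
\gamma=\pm\begin{pmatrix}1+cj'&j'-j-cjj'\\c&1-cj\end{pmatrix}\quad\text{for some }c\in\Z.
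\]
Here $\|\gamma\|\gg1+|j-j'|$ if $c=0$, and $\|\gamma\|\gg|c|(1+j')$ otherwise. Thus the sum of $e(\gamma)/\|\gamma\|$ over $\|\gamma\|\ll Z_2$ is $\ll VM^{o(1)}$. Consequently
\begin{equation}\label{eq:norm2}
\sum_{n_1,n_2\le N}\|\Phi_2\|^2\ll M^{o(1)}Z_2(Z_2V^4+N^2V^2)\ll M^{o(1)}(Z_2V^2)^2.
\end{equation}

\subsection{Concluding Proposition \ref{prop:square}}
By Cauchy's inequality, \eqref{eq:norm1} and \eqref{eq:norm2}, the error terms in \eqref{eq:gap} add up to
\[
\ll M^{o(1)}Z_0^{3/4}\cdot Z_1H\cdot Z_2V^2=M^{1+o(1)}V^2Z_0^{-1/4}.
\]
Together with \eqref{eq:majorant} and \eqref{eq:mainterm}, this proves \eqref{eq:square}. \qed

\section{The level of distribution}\label{sec:level}

We now turn the mean square into a bound for sieve remainders. Fix a small $\eps>0$. Let $\psi$ be the continuous function that equals $1$ on $[0,1]$, is linear on $[1,1+\eps]$, and vanishes afterwards. Put $\psi_0=\int_0^\infty\psi=1+\eps/2$ and $\varrho(q)=\prod_{p\mid q}(1+\chi(p))$.

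\subsection{A bilinear estimate}
Let $s\ne0$ and $0<t_1\le L$ be integers. If $(q,sL)=1$, then $dt^2+s^2$ has $\varrho(q)$ roots modulo $q$, whether or not $q$ is squarefree. For such $q$, put
\[
\cR(q;Y,s,t_1)=\sum_{\substack{t>0,\ t\equiv t_1\,(\mathrm{mod}\,L)\\q\mid dt^2+s^2}}\psi\Big(\frac tY\Big)-\frac{\varrho(q)}q\cdot\frac{\psi_0Y}L.
\]

\begin{lemma}\label{lm:bilinear}
Fix $0<\sigma<1$. Suppose that $M,N\ge1$, $M\le Y^{1-\sigma}$ and $N^2(N^2+|s|)\le Y^{1-\sigma}$. For real $\beta_n$ with $|\beta_n|\le1$, we have
\[
\sum_{m\le M}\Big|\sum_{n\le N}\beta_n\cR(mn;Y,s,t_1)\Big|\ll Y^{1-\sigma/8+o(1)},
\]
where $m$ and $n$ run over squarefree integers coprime to $sL$.
\end{lemma}

\begin{proof}
Restrict $m$ to a range $M_1/2<m\le M_1$ with $1\le M_1\le M$. Put $V=5Y/M_1\ge Y^\sigma$ and $N_1=NY^{\sigma/4}$, so that $N_1^2(N_1^2+|s|)\le Y$. If $V>N_1$, then $M_1N<5Y^{1-\sigma/4}$, and the trivial bound $\cR(q;Y,s,t_1)\ll\varrho(q)$ suffices. So assume $V\le N_1$. Then $|s|\le Y/N_1\le M_1$.

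The polynomial $f(\ell)=d(t_1+L\ell)^2+s^2$ has discriminant $\Delta=-4dL^2s^2$, so $H\asymp|s|$. To each root $\nu\in[0,m)$ of $f$ modulo $m$, attach the form
\[
Q_{m,\nu}(u,v)=dL^2m\,u^2+f'(\nu)\,uv+\frac{f(\nu)}m\,v^2.
\]
These forms are distinct elements of $\cQ$. They satisfy $A+C\ll M_1+s^2/M_1\ll M_1$ and $Q_{m,\nu}(j,1)=f(\nu+jm)/m$. In particular, for given $m$ there are exactly $\varrho(mn)$ pairs $(\nu,j)$ with $0\le j<n$ and $n\mid Q_{m,\nu}(j,1)$.

Write $\psi_{m,\nu}(j)=\psi((t_1+L\nu+Ljm)/Y)$. Then $\sum_{j\ge0}\psi_{m,\nu}(j)=\psi_0Y/(Lm)+O(1)$, and $\psi_{m,\nu}(j)=0$ for $j\ge V-1$. Partial summation gives
\[
\cR(mn;Y,s,t_1)=\sum_\nu\sum_{1\le J\le V}\big(\psi_{m,\nu}(J-1)-\psi_{m,\nu}(J)\big)\delta_{n,J}(Q_{m,\nu})+O\Big(\frac{\varrho(mn)}n\Big).
\]
The differences are $O(1/V)$. Our range of $m$ therefore contributes
\[
\ll\max_{J\le V}\sum_{m,\nu}\Big|\sum_{n\le N}\beta_n\delta_{n,J}(Q_{m,\nu})\Big|+M_1Y^{o(1)}.
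\]
Apply Cauchy's inequality to the $M_1^{1+o(1)}$ pairs $(m,\nu)$. Then apply Proposition \ref{prop:square}, with $N_1$ in place of $N$ and a constant multiple of $M_1$ in place of $M$. Here $Z_0\gg M_1V^2/Y\gg V$, so $Z_0\ge1$ for large $Y$. The result is $\ll M_1V^{7/8}Y^{o(1)}\ll Y^{1-\sigma/8+o(1)}$.
\end{proof}

\subsection{The sequence to be sifted}
Let $0<|r|\le\sqrt x$, and fix $t_0\in T_r$. Put $X=2\sqrt{x/d}$, and let $r^*$ be the product of the primes that divide $r$ but not $L$. Define $\cA=(a_n)$ by
\[
a_n=\psi(t/X)\quad\text{if }n=\tfrac14(dt^2+r^2)\text{ with }t>0,\ t\equiv t_0\ (\mathrm{mod}\ L),\ (t,r^*)=1,
\]
and $a_n=0$ otherwise. Every prime $n$ counted by the term $t_0$ of \eqref{eq:decomposition} has $a_n=1$. The sequence is supported on integers coprime to $rL$.

Put $g(q)=\varrho(q)/q$ if $(q,rL)=1$, and $g(q)=0$ otherwise. Write
\[
\cX=\frac{\varphi(r^*)}{r^*}\cdot\frac{\psi_0X}L,\qquad \cR_\cA(q)=\sum_{q\mid n}a_n-g(q)\cX.
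\]

\begin{proposition}\label{prop:level}
Suppose that $M,N\ge1$, $M\le X^{1-\eps}$ and $N^2(N^2+|r|)\le X^{1-\eps}$. For bounded real $\alpha_m,\beta_n$, we have
\[
\sum_{m\le M}\sum_{n\le N}\mu^2(mn)\alpha_m\beta_n\cR_\cA(mn)\ll X^{1-\eps/50}.
\]
\end{proposition}

\begin{proof}
We may assume that $\alpha_m$ and $\beta_n$ are supported on squarefree integers coprime to $rL$. Remove the conditions $(t,r^*)=1$ and $(m,n)=1$ by M\"obius inversion. The sum becomes
\[
\sum_{e\mid r^*}\sum_{h\le N}\mu(e)\mu(h)\sum_{\substack{m\le M,\ n\le N\\h\mid m,\ h\mid n}}\alpha_m\beta_n\cR(mn;X/e,r/e,t_e),
\]
where $et_e\equiv t_0\pmod L$. There are $X^{o(1)}$ values of $e$.

Since $h^2\mid mn$, the divisor bound shows that the inner sum is $\ll X^{o(1)}(X/(eh^2)+1)$. So the terms with $\max(e,h)>X^{\eps/40}$ contribute $\ll X^{1-\eps/40+o(1)}$. For the other terms, Lemma \ref{lm:bilinear} applies with $\sigma=\eps/2$. They contribute $\ll X^{1+\eps/40-\eps/16+o(1)}$.
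\end{proof}

\section{Sieve methods and upper bounds for $\pi_{E,r}(x)$}\label{sec:sieve}

Let $\pi_\cA$ be the sum of $a_n$ over primes $n$. By \eqref{eq:decomposition} and \eqref{eq:constant}, it suffices to bound $\pi_\cA$ by the required multiple of $\fc\sqrt x/\log x$. The linear sieve alone gives Theorem \ref{thm:large}. For Theorem \ref{thm:main} we combine it with new weights.

\subsection{The linear sieve}
Write $S(\cA,z)$ for the sum of $a_n$ over the $n$ with no prime factor below $z$. Let $\cA_k$ be the subsequence supported on multiples of $k$, and put $\cV(z)=\prod_{p<z}(1-g(p))$. Since $g(2)=0$ and $g(p)\le(1+\chi(p))/p$, we have
\begin{equation}\label{eq:dimension}
\frac{\cV(z_1)}{\cV(z_2)}\le\frac{\log z_2}{\log z_1}\Big(1+\frac{L_0}{\log z_1}\Big)\qquad(2\le z_1<z_2)
\end{equation}
with $L_0$ depending only on $K$. For $z\ge x^{1/20}$, the integer $r$ has $O(1)$ prime factors above $z$. Mertens' theorem then gives, uniformly in $r$,
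\begin{equation}\label{eq:Mertens}
\ue^{\gamma_0}\cX\cV(z)=(1+O(\eps))\frac{\fc\sqrt x}{\log z},
\end{equation}
where $\gamma_0$ is Euler's constant. Note also that $\fc\gg1/\log\log x$.

Let $\fF$ and $\ff$ be $\ue^{-\gamma_0}$ times the usual functions of the linear sieve. We need the values
\begin{equation}\label{eq:Ff}
\fF(s)=\frac2s\ \ (1\le s\le3),\qquad \ff(s)=\frac{2\log(s-1)}s\ \ (2\le s\le4),\qquad \fF(5)=\frac25+\frac15\int_2^4\ff(s)\,\ud s.
\end{equation}
A function is well-factorable of level $\Lambda$ if, whenever $\Lambda=\Lambda_1\Lambda_2$ with $\Lambda_1,\Lambda_2\ge1$, it is a convolution of two functions bounded by $1$ and supported on $[1,\Lambda_1]$ and $[1,\Lambda_2]$. The next result is due to Iwaniec \cite{Iw80}; see also \cite[Chapter 12]{FI10}.

\begin{lemma}\label{lm:Iwaniec}
Let $\Lambda$ be large in terms of $\eps$ and $L_0$, let $2\le z\le\Lambda^{1/2}$, and put $s=\log\Lambda/\log z$. There are $O_\eps(1)$ real well-factorable functions $\lambda_j^\pm$ of level $\Lambda$ with the following property. For every non-negative sequence $\cA$ of finite support with size $\cX$, density $g$ satisfying \eqref{eq:dimension}, and remainders $\cR_\cA$,
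\begin{align*}
S(\cA,z)&\le\ue^{\gamma_0}\cX\cV(z)(\fF(s)+\eps)+\sum_j\sum_q\lambda_j^+(q)\cR_\cA(q),\\
S(\cA,z)&\ge\ue^{\gamma_0}\cX\cV(z)(\ff(s)-\eps)+\sum_j\sum_q\lambda_j^-(q)\cR_\cA(q).
\end{align*}
Here $q$ runs over the squarefree integers composed of primes below $z$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:large}}
Take $M=x^{1/2-\eps}$ and $N=x^{1/4-\theta/2-\eps}$. Since $\theta\ge\frac14$ and $|r|\le x^\theta$, these satisfy the hypotheses of Proposition \ref{prop:level}. Apply Lemma \ref{lm:Iwaniec} with $\Lambda=MN$ and $z=\Lambda^{1/2}$. By \eqref{eq:Mertens},
\[
\pi_\cA\le S(\cA,z)+O(z)\le(2+O(\eps))\frac{\fc\sqrt x}{\log\Lambda}=\Big(\frac8{3-2\theta}+O(\eps)\Big)\frac{\fc\sqrt x}{\log x}.
\]
Summing over $t_0\in T_r$ and rescaling $\eps$ proves the theorem. \qed

\subsection{Sifting on average}
For the rest of this section, $0<|r|\le x^{1/4}$. Put
\[
y=x^{1/8-\eps},\qquad U=\frac{\fc\sqrt x}{\log y},\qquad u_k=\frac{\log k}{\log y}.
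\]
The integers being sifted have size about $y^8$. Proposition \ref{prop:level} applies with $M=y^4$ and $N=y$.

\begin{lemma}\label{lm:average}
Let $c_k\in[0,1]$ be supported on squarefree $k\le y^4$ with no prime factor below $y$. Then
\[
\sum_kc_kS(\cA_k,y)\le U\sum_kc_kg(k)\fF(5-u_k)+O(\eps U).
\]
If $c_k$ is supported on $k\le y^2$, the reverse inequality holds with $\ff$ in place of $\fF$.
\end{lemma}

\begin{proof}
Split the sum into ranges $k_0/2<k\le k_0$, where $k_0=2^{-i}y^4\ge1$. In each range, apply Lemma \ref{lm:Iwaniec} to $\cA_k$ with $\Lambda=y^5/k_0$ and $z=\min(y,\Lambda^{1/2})$. For the lower bound we always have $z=y$. For the upper bound we use $S(\cA_k,y)\le S(\cA_k,z)$.

The sequence $\cA_k$ has size $g(k)\cX$. The main terms are as stated, by \eqref{eq:Mertens}, \eqref{eq:Ff} and the bound $\sum_kc_kg(k)\ll1$.

Factor each $\lambda_j^\pm$ according to $\Lambda=(y^4/k_0)\cdot y$. The remainders $\cR_\cA(kq_1q_2)$ then form sums of the type in Proposition \ref{prop:level}, with $m=kq_1\le y^4$ and $n=q_2\le y$. The coefficients are bounded because $m$ determines $k$ and $q_1$. So the remainders contribute $O(X^{1-\eps/50}\log x)=o(U)$.
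\end{proof}

\subsection{Construction of the weights}
We first explain the idea. In the parity example that shows the linear sieve at level $y^5$ to be sharp, the composite integers free of primes below $y$ have three prime factors with product $y^{5+o(1)}$. An integer of size $y^8$ that imitates one of these, with all three primes below $y^2$, must have one further prime factor, of size $y^{3+o(1)}$. Few integers have a prime factor in so narrow a range. We therefore give these configurations a negative weight, and compensate with a positive weight on the primes near $y^3$.

Let $\eta=1/25$, and define
\[
P(t)=(t-1)^2-\eta^2,\qquad G(t)=\begin{cases}P(t),&0\le t\le1-\eta,\\0,&t\ge1-\eta.\end{cases}
\]
The function $G$ is non-negative, non-increasing and convex. Hence
\[
a(v):=G(0)-G(v),\qquad b(v,v'):=G(v+v')-G(v)-G(v')+G(0)
\]
take values in $[0,1]$. For $k\ge0$ and $v_1,\dots,v_k\ge0$, put
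\[
W(v_1,\dots,v_k)=G(0)-\sum_ia(v_i)+\sum_{i<j}b(v_i,v_j),\qquad Y=\sum_iv_i.
\]
If $G$ were replaced by the quadratic polynomial $P$ throughout, then $W$ would equal $P(Y)$. Writing $\widetilde G=P-G$, we therefore have
\begin{equation}\label{eq:W}
W=P(Y)-\sum_{i<j}\widetilde G(v_i+v_j)+(k-2)\sum_i\widetilde G(v_i).
\end{equation}

\begin{lemma}\label{lm:weights}
If $k\ge3$ and $|Y-1|<\eta$, then $W\ge P(Y)$. In all other cases $W\ge0$.
\end{lemma}

\begin{proof}
Note that $P(Y)<0$ exactly when $|Y-1|<\eta$. Put $\xi=1-\eta$. If $k\le2$, then $W=G(Y)\ge0$. If some variable is at least $\xi$, say $v_k$, then $a(v_k)=G(0)$ and $b(v_i,v_k)=a(v_i)$. In that case $W=\sum_{i<j<k}b(v_i,v_j)\ge0$.

Suppose now that all $v_i<\xi$. Put $\tau=Y-\xi$ and $\tau_{ij}=(v_i+v_j-\xi)_+\le\tau_+$. Then \eqref{eq:W} reads
\[
W=\tau(\tau-2\eta)-\sum_{i<j}\tau_{ij}(\tau_{ij}-2\eta).
\]
If $\tau\le2\eta$, this is at least $\tau(\tau-2\eta)=P(Y)$, as required. If $\tau>2\eta$, then $\tau_{ij}\ge\tau_{ij}^2/\tau$ gives
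\[
W\ge\Big(1-\frac{2\eta}\tau\Big)\Big(\tau^2-\sum_{i<j}\tau_{ij}^2\Big).
\]
After dividing by $\xi^2$, it remains to show that
\[
\sum_{i<j}(x_i+x_j-1)_+^2\le\Big(\sum_ix_i-1\Big)^2\qquad\text{for }1\ge x_1\ge\dots\ge x_k\ge0.
\]
This is trivial if $x_1+x_2\le1$. Otherwise we use induction, starting from the equality at $k=2$. Adjoin a new variable $t\in[0,1]$ to variables with sum $\Sigma\ge1$. Since $(t+x_i-1)_+\le tx_i$, the left side grows by at most $t^2\Sigma$. The right side grows by $t^2+2t(\Sigma-1)\ge t^2\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $n$ be an integer in the support of $\cA$ with no prime factor below $y$. Let $p_1,\dots,p_k$ be its distinct prime factors below $y^2$. Put $v_p=2-u_p$ and $\phi(u)=(\eta^2-(u-3)^2)_+$, and define
\[
W^*(n)=W(v_{p_1},\dots,v_{p_k})+\sum_{p\mid n}\phi(u_p).
\]
Since $n$ has $O(1)$ prime factors, $W^*(n)=O(1)$.

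Call $n$ exceptional if $n\le x(\log x)^{-4}$, or if $p^2\mid n$ for some $p\in[y,y^2)$. The number of exceptional $n$ is $O(X(\log x)^{-2}+X/y+y^2)=o(U)$. We claim that every other $n$ satisfies
\begin{equation}\label{eq:pointwise}
W^*(n)\ge-O(\eps).
\end{equation}

By Lemma \ref{lm:weights}, we need only consider $k\ge3$ and $|Y-1|<\eta$. The cofactor $n'=n/(p_1\cdots p_k)$ has no prime factor below $y^2$. Since $u_n=8+O(\eps)$, it satisfies
\[
u_{n'}=8-2k+Y+O(\eps).
\]
For $k\ge5$ this is negative, and for $k=4$ it gives $1<n'<y^2$. Both are impossible. So $k=3$ and $1<n'<y^4$, which forces $n'$ to be prime. Then $\phi(u_{n'})=-P(Y)+O(\eps)$, and \eqref{eq:pointwise} follows from $W\ge P(Y)$.

A non-exceptional prime $n$ has $W^*(n)=G(0)$. Also $S(\cA,y)\ll U$ by Lemma \ref{lm:average}. Summing $a_nW^*(n)$ therefore gives
\begin{align*}
G(0)\pi_\cA\le{}&G(0)S(\cA,y)-\sum_{y\le p<y^2}a(v_p)S(\cA_p,y)+\sum_{y\le p<p'<y^2}b(v_p,v_{p'})S(\cA_{pp'},y)\\
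&+\sum_p\phi(u_p)S(\cA_p,y)+O(\eps U).
\end{align*}
Lemma \ref{lm:average} applies to all four terms. By Mertens' theorem for split primes, the masses $g(p)$ at the points $u_p\in[1,4]$ converge weakly to $\ud u/u$. The convergence is uniform in $r$, because only $O(1)$ of these primes divide $r$. Hence
\begin{equation}\label{eq:I1I2}
G(0)\pi_\cA\le(I_1+I_2+O(\eps))U,
\end{equation}
where
\begin{align*}
I_1&=G(0)\fF(5)-\int_1^2a(2-u)\ff(5-u)\frac{\ud u}u+\int_1^2\!\!\int_1^2\frac{b(2-u,2-u')}{uu'(5-u-u')}\,\ud u\,\ud u',\\
I_2&=\int_{3-\eta}^{3+\eta}\frac{2\phi(u)}{u(5-u)}\,\ud u.
\end{align*}
The second integral is easily bounded:
\begin{equation}\label{eq:I2}
I_2\le\frac{2}{3.04\cdot1.96}\cdot\frac43\eta^3<\frac9{20}\eta^3.
\end{equation}

To evaluate $I_1$, let $\cT$ be the triangle $\{t_1,t_2,t_3\ge1,\ t_1+t_2+t_3=5\}$. Give it the symmetric measure $\ud\nu=\ud t_1\ud t_2/(t_1t_2t_3)$. Integrating out $t_2$ shows that
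\[
\int_\cT h(t_1)\,\ud\nu=\int_1^3h(u)\ff(5-u)\frac{\ud u}u
\]
for every continuous $h$. Taking $h(u)=u$, and using symmetry and \eqref{eq:Ff}, we find $\fF(5)=\frac25+\frac13\nu(\cT)$. Put $v_i=(2-t_i)_+$. Since $a(0)=b(v,0)=0$, symmetry now gives
\begin{equation}\label{eq:I1}
I_1=\frac25G(0)+\frac13\int_\cT W(v_1,v_2,v_3)\,\ud\nu.
\end{equation}

If $t_3>2$, then $v_3=0$ and $v_1+v_2=t_3-1>1$. So $W=G(v_1+v_2)=0$ there, and likewise if $t_1>2$ or $t_2>2$. Only the central triangle $\cT_0$, on which all $t_i\le2$, contributes to \eqref{eq:I1}.

On $\cT_0$ we have $v_1+v_2+v_3=1$. For $0\le v\le1$ we have $\widetilde G(1-v)=-(\eta^2-v^2)_+\le0$. So \eqref{eq:W} gives
\[
W(v_1,v_2,v_3)\le-\eta^2+\sum_{i=1}^3(\eta^2-v_i^2)_+.
\]
The triangle $\cT_0$ has area $\frac12$ in the coordinates $(t_1,t_2)$. On it,
\[
t_1t_2t_3=4+2(v_1v_2+v_2v_3+v_3v_1)-v_1v_2v_3.
\]
This product is at least $4$, and its mean value is $4+\frac12-\frac1{60}<\frac92$. By Jensen's inequality, $\nu(\cT_0)\ge\frac19$. Moreover,
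\[
\int_{\cT_0}(\eta^2-v_1^2)_+\,\ud\nu\le\frac14\int_0^\eta(\eta^2-v^2)\,\ud v=\frac{\eta^3}6.
\]
Inserting these bounds in \eqref{eq:I1} and adding \eqref{eq:I2}, we get
\[
I_1+I_2\le\frac25G(0)-\frac{\eta^2}{27}+\frac{\eta^3}6+\frac{9\eta^3}{20}=\frac25G(0)-\frac{167}{8437500}.
\]
Finally, $0<G(0)<1$ and $U=(8+O(\eps))\fc\sqrt x/\log x$. So \eqref{eq:I1I2} yields
\[
\pi_\cA\le\Big(\frac{16}5-\frac{1336}{8437500}+O(\eps)\Big)\frac{\fc\sqrt x}{\log x}.
\]
Since $\frac{16}5-\frac{1336}{8437500}=3.199841\ldots$, the bracket is below $3.19985$ for a small fixed $\eps$. Summing over $t_0\in T_r$ completes the proof. \qed

\section{Some perspectives}\label{sec:perspectives}

Conjecture \ref{conj:LT} calls for the factor $1$ in Theorem \ref{thm:main}, together with a matching lower bound. The parity phenomenon prevents any argument based only on a level of distribution from going below the factor $2$. We reach neither value, and we prove no lower bound.

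The level $X^{5/4}$ comes from two restrictions in Proposition \ref{prop:square}. The term $V^{-1}$ in \eqref{eq:square} requires $m<X$. The condition $Z_0\ge1$ then requires $n<X^{1/4}$ when $m$ is close to $X$. A better spectral gap would improve the exponent of $Z_0$ but would change neither restriction, so Selberg's eigenvalue conjecture would not help here. If Lemma \ref{lm:bilinear} could be proved with some power saving for $N$ up to $Y^{1/2-\sigma}$ and fixed $s$, the linear sieve would give the factor $8/3+\eps$. We have not been able to prove this. We also do not know the best factor that can be deduced from Proposition \ref{prop:level}.

\end{document}
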